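\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\nustar}{\nu^*}
\newcommand{\oG}{\overline{G}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Packing triangles in co-triangle-free graphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tyomkyn proved that an $n$-vertex graph with no three independent vertices has $n^2/12-o(n^2)$ edge-disjoint triangles. His proof, like the later one of Gruslys and Letzter, depends on a computer search. We give a short proof by hand, based on one double count in the dual linear program. The same count yields the accompanying stability theorem, with an explicit quadratic dependence between the parameters.
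\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Goodman~\cite{Gd}, two disjoint red cliques of order $n/2$, joined completely in blue, asymptotically minimize the number of monochromatic triangles among all red-blue colourings of $K_n$. Erd\H{o}s~\cite{Erd,EFGJL} conjectured that this colouring remains optimal if the triangles are required to be edge-disjoint.

Let us fix some terms. A family of edge-disjoint triangles is called a \emph{triangle packing}, and its \emph{size} is the number of edges it covers, that is, three times the number of triangles. Erd\H{o}s's conjecture then asks for a packing of monochromatic triangles of size $n^2/4-o(n^2)$ in every colouring. Erd\H{o}s, Faudree, Gould, Jacobson and Lehel~\cite{EFGJL} obtained the constant $9/55$ in place of $1/4$, and Keevash and Sudakov~\cite{KS} raised it to about $1/4.3$.

Alon and Linial (see~\cite{KS}) singled out the case in which there is no blue triangle. The red graph is then \emph{co-triangle-free}: its complement has no triangle. Let $g(n)$ be the minimum, over all co-triangle-free graphs on $n$ vertices, of the largest size of a triangle packing. After partial results of Yuster~\cite{Yu}, this function was determined asymptotically by Tyomkyn~\cite{Ty}.

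\begin{theorem}[Tyomkyn]\label{thm:main}
$$g(n)=\frac{n^2}{4}-o(n^2).$$
\end{theorem}

The proof in~\cite{Ty} is an induction on $n$. Its step analyses graphs whose complement is one vertex away from being bipartite, and its base, $n=26$, is established by a computer search involving many linear programs. Gruslys and Letzter~\cite{GL} went on to prove Erd\H{o}s's conjecture in full. They use a larger search, together with a second computer-assisted result~\cite{GL2}. We know of no earlier proof of Theorem~\ref{thm:main} that avoids the computer.

The purpose of this note is to give such a proof. It takes about a page, and needs neither a classification of small graphs nor a separate treatment of graphs close to the extremal one. It also gives Tyomkyn's stability theorem, in the following explicit form. We call a graph on $n$ vertices \emph{$\eps$-far} from being bipartite if it cannot be made bipartite by deleting fewer than $\eps n^2$ edges.

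\begin{theorem}\label{thm:stability}
Fix $\eps>0$. If $G$ is a co-triangle-free graph on $n$ vertices and $\oG$ is $\eps$-far from being bipartite, then $G$ has a triangle packing of size at least $(1/4+\eps^2/12)n^2-o(n^2)$.
\end{theorem}

In~\cite{Ty} this is proved with an unspecified $\delta(\eps)>0$ in place of $\eps^2/12$, using a sampling theorem of Alon, Shapira and Sudakov~\cite{AShSu}, which we shall not need.

As in~\cite{KS,Ty,GL}, we pass to fractional packings by the theorem of Haxell and R\"odl~\cite{HR}. This and linear programming duality are the only results we quote. In the dual problem the edges carry weights, with at least $3$ units on each triangle. We show that some vertex always carries weight at least $n/2-2$, delete it, and repeat. To find this vertex we add up the constraints of all triangles, giving a triangle a smaller coefficient the more common non-neighbours its vertices have (Lemma~\ref{lem:key}).

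Several ingredients are familiar. The triangles on an edge are counted by inclusion--exclusion, in the spirit of Goodman's theorem. Dual weightings are a standard tool for clique packings (see e.g.~\cite{Kr,HM}), and correcting a uniform weighting of the triangles is a standard approach to fractional decompositions (see e.g.~\cite{Dr}). What appears to be new is the particular correction, and its use to find a heavy vertex.

Section~\ref{sec:prelim} sets up the dual problem. Theorems~\ref{thm:main} and~\ref{thm:stability} are proved in Sections~\ref{sec:main} and~\ref{sec:stability} respectively, and Section~\ref{sec:discuss} explains where the coefficients come from.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph. We identify a triangle with its vertex set, and sums indexed by $T$ run over triangles of $G$. Write $\nu(G)$ for the largest size of a triangle packing of $G$. A \emph{fractional packing} assigns weights $w(T)\geq 0$ to the triangles so that those containing any one edge have total weight at most $1$. Let $\nustar(G)$ be the maximum of $3\sum_T w(T)$ over all fractional packings. The following is the triangle case of the theorem of Haxell and R\"odl.

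\begin{prop}[\cite{HR}]\label{prop:HR}
For every $\gamma>0$ there is $n_0$ such that every graph $G$ on $n\geq n_0$ vertices satisfies $\nu(G)\geq\nustar(G)-\gamma n^2$.
\end{prop}

Given $f\colon E\to\mathbb{R}$, let $f(S)$ be the sum of $f$ over the edges inside a set $S\subseteq V$, and let $f_v$ be its sum over the edges at a vertex $v$. A \emph{cover} of $G$ is a function $y\colon E\to[0,\infty)$ with $y(T)\geq 3$ for every triangle $T$. By linear programming duality,
\begin{equation}\label{eq:dual}
\nustar(G)=\min\{y(V): y \text{ is a cover of } G\}.
\end{equation}
Being co-triangle-free and being a cover are both preserved on passing to an induced subgraph.

Throughout, $N_v$ denotes the neighbourhood of $v$ \emph{in the complement} $\oG$, and $d_v:=|N_v|$. If $G$ is co-triangle-free, then every $N_v$ is a clique of $G$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

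We deduce the theorem from the existence of one heavy vertex.

\begin{lemma}\label{lem:heavy}
If $y$ is a cover of a co-triangle-free graph on $n\geq 8$ vertices, then $y_v\geq n/2-2$ for some vertex $v$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Disjoint cliques of orders $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ form a co-triangle-free graph with at most $n^2/4$ edges, so $g(n)\leq n^2/4$. For the lower bound, we claim that every cover $y$ of a co-triangle-free graph on $n$ vertices satisfies
\begin{equation}\label{eq:total}
y(V)\geq\frac{n(n-7)}{4}.
\end{equation}
This is trivial for $n\leq 7$. For $n\geq 8$, take $v$ from Lemma~\ref{lem:heavy}. By induction,
$$y(V)=y(V\setminus\{v\})+y_v\geq\frac{(n-1)(n-8)}{4}+\frac n2-2=\frac{n(n-7)}{4}.$$
Now~\eqref{eq:dual} and Proposition~\ref{prop:HR} give $g(n)\geq n^2/4-o(n^2)$.
\end{proof}

Lemma~\ref{lem:heavy} in turn comes from the inequality below. Only the value $k=n/2-1$ is needed here, while larger values will be used in Section~\ref{sec:stability}.

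\begin{lemma}\label{lem:key}
Let $y$ be a cover of a co-triangle-free graph $G$ on $n$ vertices, and let $k>2$ be a real number with $y_v<k-1$ for all $v$. Put $x(e):=y(e)-1$ for $e\in E$, and $s_v:=k-d_v$ for $v\in V$. Then every $s_v$ is positive, and
\begin{equation}\label{eq:key}
\sum_{v}(n-2-2d_v)\,x_v+\sum_v s_v(s_v+2)\geq 0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Suppose there is no such vertex, and apply Lemma~\ref{lem:key} with $k=n/2-1$. Then $n-2-2d_v=2s_v>0$. As $v$ has degree $n-1-d_v$ in $G$,
$$x_v=y_v-(n-1-d_v)<k-n+d_v=-(s_v+2).$$
So the left side of~\eqref{eq:key} is less than $-\sum_v s_v(s_v+2)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $y$ is a cover, $x(T)\geq 0$ for every triangle $T$. Each edge of the clique $N_v$ lies in $d_v-2$ triangles of that clique, so
\begin{equation}\label{eq:clique}
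\sum_{T\subseteq N_v}x(T)=(d_v-2)\,x(N_v).
\end{equation}
Also, since $y$ is non-negative,
\begin{equation}\label{eq:upper}
x(N_v)\leq\frac12\sum_{u\in N_v}y_u-\binom{d_v}{2}\leq\frac{d_v(k-1)}{2}-\binom{d_v}{2}=\frac{d_vs_v}{2},
\end{equation}
and the second inequality is strict when $d_v\geq 1$. If $d_v\geq 3$, then $x(N_v)\geq 0$ by~\eqref{eq:clique}, and so $s_v>0$ by~\eqref{eq:upper}. If $d_v\leq 2$, then $s_v>0$ because $k>2$. Thus $d_v<k$ for all $v$.

Next we sum over all triangles of $G$. The number of triangles containing an edge $ab\in E$ is
$$n-2-|N_a\cup N_b|=\Big(\frac n2-1-d_a\Big)+\Big(\frac n2-1-d_b\Big)+|N_a\cap N_b|,$$
and $|N_a\cap N_b|$ is the number of vertices $v$ with $a,b\in N_v$. Multiplying by $x(ab)$ and summing over the edges, we get
\begin{equation}\label{eq:all}
\sum_T x(T)=\sum_v\Big(\frac n2-1-d_v\Big)x_v+\sum_v x(N_v).
\end{equation}

For a triangle $T=\{a,b,c\}$, let $h(T):=|N_a\cap N_b\cap N_c|$ be the number of vertices $v$ with $T\subseteq N_v$. We have $h(T)\leq d_a<k$. Subtracting the sum of the identities~\eqref{eq:clique} from $k$ times~\eqref{eq:all} therefore gives
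$$0\leq\sum_T\big(k-h(T)\big)x(T)=k\sum_v\Big(\frac n2-1-d_v\Big)x_v+\sum_v(s_v+2)\,x(N_v).$$
Finally, $x(N_v)\leq ks_v/2$ by~\eqref{eq:upper}. Substituting this and dividing by $k/2$ yields~\eqref{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

We first show that Lemma~\ref{lem:heavy} can be improved unless $\oG$ is close to bipartite.

\begin{lemma}\label{lem:near}
Let $y$ be a cover of a co-triangle-free graph $G$ on $n\geq 1$ vertices, and let $r\geq 7$ be real. If $y_v<(n+r)/2-2$ for all $v$, then $\oG$ can be made bipartite by deleting at most $3rn/2$ edges.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $k=(n+r)/2-1$, and put $\sigma:=\sum_v s_v>0$. This time
$$n-2-2d_v=2s_v-r\qquad\text{and}\qquad x_v<k-n+d_v=r-(s_v+2).$$
Moreover, by~\eqref{eq:total},
$$\sum_v x_v=2y(V)-n(n-1)+(nk-\sigma)\geq\frac{n(r-7)}{2}-\sigma\geq-\sigma.$$
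Hence~\eqref{eq:key} and the Cauchy--Schwarz inequality give
$$0\leq 2\sum_v s_vx_v-r\sum_v x_v+\sum_v s_v(s_v+2)\leq 3r\sigma-\sum_v s_v(s_v+2)\leq 3r\sigma-\frac{\sigma^2}{n}.$$
So $\sigma\leq 3rn$, and $e(\oG)=(nk-\sigma)/2\geq n^2/4-3rn/2$.

We finish with an argument of F\"uredi~\cite{Fu}. Choose $v$ with $d_v$ maximum, and let $B:=V\setminus N_v$. As $N_v$ is independent in $\oG$,
$$e(\oG)+e(\oG[B])=\sum_{u\in B}d_u\leq d_v(n-d_v)\leq\frac{n^2}{4}.$$
Thus $\oG[B]$ has at most $3rn/2$ edges, and deleting them makes $\oG$ bipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Set $r:=\eps n/3$, where $n$ is large enough that $r\geq 7$, and let $y$ be any cover of $G$. Delete vertices one at a time by the following rule: when $m$ vertices remain, delete one whose remaining edges have total weight at least $(m+r)/2-2$. Stop when there is no such vertex, and let $t$ be the number of deletions. Since $r\geq 7$, at least one vertex survives.

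Lemma~\ref{lem:near} applies to the remaining graph. So $\oG$ can be made bipartite by deleting at most $tn+3rn/2=tn+\eps n^2/2$ edges, which forces $t\geq\eps n/2$. Applying~\eqref{eq:total} to the remaining graph and adding back the deleted weight, we obtain
$$y(V)\geq\frac{(n-t)(n-t-7)}{4}+\sum_{m=n-t+1}^{n}\Big(\frac{m+r}{2}-2\Big)=\frac{n(n-7)}{4}+\frac{tr}{2}\geq\frac{n(n-7)}{4}+\frac{\eps^2n^2}{12}.$$
The theorem follows from~\eqref{eq:dual} and Proposition~\ref{prop:HR}.
\end{proof}

\section{Discussion}\label{sec:discuss}

The coefficients $k-h(T)$ are suggested by the regular case. Suppose that $\oG$ is triangle-free and $d$-regular with $0<d<n/2$, and give each triangle of $G$ the weight $d-h(T)\geq 0$. An edge $ab$ with $|N_a\cap N_b|=j$ then receives total weight
$$d(n-2-2d+j)-j(d-2)=d(n-2-2d)+2j.$$
The dependence on $j$ has almost cancelled. Since $0\leq j\leq d$, dividing by $d(n-2d)$ gives an explicit fractional packing in which every edge has weight at least $1-2/(n-2d)$. In an irregular graph the edges are no longer loaded evenly, but the proof of Lemma~\ref{lem:key} shows that the same coefficients still detect a heavy vertex.

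Our fractional bound $\nustar(G)\geq n(n-7)/4$ holds for every $n$. For $n\geq 26$ the computer-assisted arguments of~\cite{Ty,GL} give the better linear term in $\nustar(G)\geq n(n-2)/4$. The difference is absorbed by the error in Proposition~\ref{prop:HR}, so it does not affect either theorem.

\subsection*{Further open problems}

Our argument uses in an essential way that each $N_v$ is a clique, so it does not reprove the theorem of Gruslys and Letzter for arbitrary colourings. By the induction of Section~\ref{sec:main}, a positive answer to the following question would do so.

\begin{ques}
Colour the edges of $K_n$ red and blue, and give them non-negative weights so that every monochromatic triangle has weight at least $3$. Can one show by a direct count that some vertex carries weight at least $n/2-o(n)$?
\end{ques}

\end{document}
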